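\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}

\begin{document}
\title[Identifiability for sums of powers of quadratics]{An elementary proof of identifiability for sums of powers of quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomenhofer, Casarotti, Micha{\l}ek and Oneto proved that a general sum of $m$ cubes of quadratic forms in $n$ variables determines its summands in two ranges of $m$, one of order $n^4$ and one of order $n^2$. We give a short, self-contained proof of their theorem that needs no non-defectivity theorem, no structure theory of contact loci and no computer. Differentiating twice reduces identifiability to the statement that a certain linear space of quadratic forms is a line. The first range follows because the dimension of this space, once larger than one, increases strictly with $m$ until it is maximal. The second follows by comparing two coefficients in one explicit example, for all $n$ at once. The first argument works for all powers $d\ge 3$ and gives a slightly larger range.
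\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The moments of degree $2d$ of a mixture of $m$ centered Gaussians on $\R^n$ are, after rescaling, the coefficients of a form
\[
	q_1^d+\dots+q_m^d,
\]
where the quadratic forms $q_i$ encode the covariances. To know whether the moments determine the mixture, one has to know whether this form determines its summands. We say that \emph{generic identifiability holds} for $(n,m,d)$ if the following is true for all tuples $(q_1,\dots,q_m)$ of complex quadratic forms in a dense Zariski open set: any quadratic forms $p_1,\dots,p_m$ with $\sum_j p_j^d=\sum_i q_i^d$ are obtained from the $q_i$ by reordering and multiplying by $d$-th roots of unity. Sums of squares are invariant under orthogonal transformations of the tuple, so the first case of interest is $d=3$.

\subsection{Statement of main results}
Our purpose is to give a simple proof of the main theorem of \cite{BCMO}.

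\begin{thm}[{\cite[Theorem 1.1]{BCMO}}]\label{thm:cubes}
	Generic identifiability holds for sums of $m$ cubes of quadratic forms in $n$ variables in each of the following cases:
	\begin{enumerate}[(1)]
		\item $n>16$ and $m\le \binom{n+5}{6}/\binom{n+1}{2}-\binom{n+1}{2}-1$;
		\item $n\le 16$ and $m\le\binom n2+1$.
	\end{enumerate}
\end{thm}

The proof uses neither restriction on $n$. Case (1) is contained in the next statement, which also recovers \cite[Theorem 1.3]{BCMO} without the inequality between $n$ and $d$ assumed there.

\begin{thm}\label{thm:powers}
	Let $d\ge3$. Generic identifiability holds for $(n,m,d)$ whenever
	\[
		m<\binom{n+2d-1}{2d}\Big/\binom{n+1}{2}-\binom{n+1}{2}+2 .
	\]
\end{thm}

As in \cite{BCMO}, there is a statistical consequence.

\begin{cor}\label{cor:gauss}
	Let $(n,m,d)$ be covered by Theorem~\ref{thm:cubes} or Theorem~\ref{thm:powers}. Let $Y$ be a mixture of $m$ centered Gaussians on $\R^n$ with given positive weights and general covariances, and let $Z$ be any mixture of $m$ centered Gaussians. Assume that either
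	\begin{enumerate}[(a)]
		\item $Y$ and $Z$ are uniformly weighted and have equal moments of degree $2d$; or
		\item $Y$ and $Z$ have equal moments of degrees $2d$ and $2d-2$.
	\end{enumerate}
	Then $Y$ and $Z$ have the same components, with the same weights.
\end{cor}

\subsection{Outline of this paper}
Section~\ref{sec:gauss} derives Corollary~\ref{cor:gauss} and is not used afterwards. In Section~\ref{sec:prelim} we define a nondecreasing sequence of positive integers $\delta_m$ and show that $\delta_m=1$ implies identifiability. In Section~\ref{sec:ident} we prove that $\delta_m=1$ in both ranges. The only tools taken from algebraic geometry are semicontinuity of rank and generic smoothness.

\subsection{Related work}
In \cite{BCMO}, case (1) is deduced from two external results. A theorem of Nenashev \cite{Nenashev} shows that the $(m+1)$-st secant variety of the variety of cubes is non-defective, and a theorem of Casarotti and Mella \cite{CM} turns this into identifiability for $m$ summands. Case (2) is deduced from a criterion of Chiantini and Ottaviani \cite{CO} through two inductions on $n$, whose base cases $n\le5$ are checked by computer.

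The most direct later route to case (1) that we know combines the stationarity lemma of Blomenhofer and Casarotti \cite{BC} with the strengthening of \cite{CM} by Massarenti and Mella \cite{MM}. It still passes from non-defectivity to identifiability, a step that rests on the structure theory of tangential contact loci \cite{CC}. Its bound contains that of case (2) only for $n\ge12$. Further results on varieties of powers are in \cite{CP}, and non-defectivity in three variables is settled in \cite{DH}. However, \cite{MM} cannot be applied to cubes with $(n,m)=(2,2)$ or $(3,4)$, where $m+1$ independent tangent spaces do not fit in the space of sextics. We know of no earlier proof of case (2) that avoids the computer.

Several ideas below come from these works. The condition $\delta_m=1$ is the Hessian criterion of Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}, an infinitesimal form of the criterion of \cite{CO}. The growth of contact loci with the number of points was used to prove identifiability by Ballico, Bernardi and Chiantini \cite{BBC}, and again in \cite{CM}. The exchange argument in Lemma~\ref{lem:growth} is that of {\AA}dlandsvik \cite{Adlandsvik} and Nenashev \cite{Nenashev}, as presented in \cite{BC}. Our contribution is to apply this argument to the kernel of the Hessian, with the orthogonal group in place of the general linear group, so that the passage through non-defectivity disappears. We also give a direct proof of the criterion, and a new example for case (2) that can be checked by hand.

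\section{From sums of powers to mixtures of centered Gaussians}\label{sec:gauss}

We recall the reduction of \cite[Section 2]{BCMO}. If $Y$ is a mixture of centered Gaussians with weights $\lambda_i$ and covariance forms $q_i(x)=x^{T}\Sigma_ix$, then
\[
	\mathbb E\,\langle x,Y\rangle^{2k}=(2k-1)!!\,\sum_{i=1}^m\lambda_i\,q_i(x)^k\qquad(k\ge1).
\]

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
	Let $Z$ have weights $\mu_i$ and covariance forms $p_i$. Positive definite forms are Zariski dense among complex quadratic forms, so identifiability applies to the tuple $(\lambda_i^{1/d}q_i)_i$. Two positive semidefinite forms with the same $d$-th power are equal. Hence the moments of degree $2d$ give $\mu_i^{1/d}p_i=\lambda_i^{1/d}q_i$ after reordering, which settles (a). In case (b), the moments of degree $2d-2$ then give
	\[
		\sum_i\lambda_i^{(d-1)/d}\bigl(\lambda_i^{1/d}-\mu_i^{1/d}\bigr)\,q_i^{d-1}=0 .
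	\]
	The $q_i^{d-1}$ are linear independent because the generically finite map $(q_i)_i\mapsto\sum_iq_i^d$ has injective differential at a general point. Thus $\mu_i=\lambda_i$ and $p_i=q_i$.
\end{proof}

\section{Preliminaries and a linear criterion for identifiability}\label{sec:prelim}

\begin{notation*}
	Let $S_k$ be the space of complex forms of degree $k$ in $x_1,\dots,x_n$, and put
	\[
		N=\dim S_2=\binom{n+1}2,\qquad g=x_1^2+\dots+x_n^2,\qquad \partial_a=\partial/\partial x_a .
	\]
	We fix $d\ge3$. For $n=1$ both theorems concern only $m=1$ and are trivial, so we assume $n\ge2$. If $f$ is a function of a tuple $q=(q_1,\dots,q_m)\in S_2^m$, then $\nabla_{i,h}f$ denotes its derivative with respect to $q_i$ in the direction $h\in S_2$.
\end{notation*}

For $q\in S_2^m$ consider the linear spaces
\[
	T(q)=\sum_{i=1}^m q_i^{d-1}S_2\subseteq S_{2d},\qquad
	U_i(q)=\{u\in S_2\mid q_i^{d-2}\,u\,S_2\subseteq T(q)\}.
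\]
The first is the image of the differential of $q\mapsto\sum_iq_i^d$. The second contains $q_i$. It is the kernel of a linear map $S_2\to\mathrm{Hom}(S_2,S_{2d}/T(q))$, so its dimension is upper semicontinuous on the Zariski open set where $\dim T(q)$ is maximal.

\begin{defi}
	Let $\delta_m$ be the minimum of $\dim U_1(q)$ over those $q\in S_2^m$ for which $\dim T(q)$ is maximal. Call $q$ \emph{regular} if $\dim T(q)$ is maximal and, for every $i$, the form $q_i$ is nondegenerate and $\dim U_i(q)=\delta_m$.
\end{defi}

By symmetry in the indices, the regular tuples form a dense Zariski open subset of $S_2^m$. It is stable under $\mathrm{GL}_n(\C)$. Appending a form to $q$ can only enlarge $T(q)$ and $U_1(q)$, and therefore
\begin{equation}\label{eq:monotone}
	1\le\delta_1\le\delta_2\le\dots\le N .
\end{equation}
The spaces $U_i(q)$ enter through the product rule.

\begin{lemma}\label{lem:diff}
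	Let $f$ be a holomorphic $S_{2d}$-valued function on a Euclidean open set of regular tuples, such that $f(q)\in T(q)$ for all $q$ in this set. If $f(q)=\sum_iq_i^{d-1}u_i$ at some point $q$, with $u_i\in S_2$, then at that point
	\[
		\nabla_{i,h}f(q)\equiv(d-1)\,q_i^{d-2}u_ih\pmod{T(q)}\qquad\text{for all $i$ and all $h\in S_2$.}
	\]
\end{lemma}
\begin{proof}
	The equation $f(q)=\sum_iq_i^{d-1}u_i$ is a solvable linear system in the $u_i$, of constant rank, that depends holomorphically on $q$. By Cramer's rule, the given solution extends to a holomorphic solution $(u_i(q))_i$ nearby. Now differentiate. The terms in which the derivative falls on some $u_k(q)$ lie in $T(q)$.
\end{proof}

\begin{prop}\label{prop:criterion}
	If $\delta_m=1$, then generic identifiability holds for $(n,m,d)$.
\end{prop}
\begin{proof}
	By assumption, $U_i(q)=\C q_i$ for all regular $q$ and all $i$.

	\smallskip
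	\emph{Step 1: if $q$ is regular and $\sum_iq_i^{d-1}u_i=0$ with $u_i\in S_2$, then all $u_i$ vanish.}
	Lemma~\ref{lem:diff} with $f=0$ shows that in any such relation $u_i\in U_i(q)$, say $u_i=\alpha_iq_i$. Thus $\sum_i\alpha_iq_i^d=0$. Applying $x_a\partial_1$ produces another such relation, so $\alpha_ix_a\partial_1q_i\in\C q_i$ for every $a$. The forms $x_1\partial_1q_i$ and $x_2\partial_1q_i$ are linearly independent, since $q_i$ is nondegenerate. Hence $\alpha_i=0$.

	\smallskip
	\emph{Step 2: if $q$ is regular, $p\in S_2$ and $p^d=\sum_i\alpha_iq_i^d$, then $p$ is a multiple of some $q_i$.}
	We may assume that $\alpha_k\neq0$ for some $k$. The derivation $D=(\partial_ap)\partial_b-(\partial_bp)\partial_a$ preserves $S_2$ and kills $p$, so $\sum_i\alpha_iq_i^{d-1}Dq_i=0$. Step 1 gives $Dq_k=0$, that is,
	\[
		\partial_ap\;\partial_bq_k=\partial_bp\;\partial_aq_k\qquad\text{for all }a,b.
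	\]
	Multiplying by $x_a$ and summing over $a$, we get $p\,\partial_bq_k=q_k\,\partial_bp$ for all $b$. So $p/q_k$ is constant.

	\smallskip
	\emph{Step 3: conclusion.}
	Consider the locally closed set of pairs $(q,p)\in S_2^m\times S_2^m$ such that
	\begin{equation}\label{eq:two}
		\sum_iq_i^d=\sum_jp_j^d
	\end{equation}
	and $(p_j^d)_j$ is not a permutation of $(q_i^d)_i$. If generic identifiability fails, this set projects dominantly to the first factor. By generic smoothness, the projection then has a holomorphic section $q\mapsto(q,p(q))$ over some nonempty Euclidean open set of regular tuples.

	Differentiating \eqref{eq:two} gives $T(q)\subseteq T(p(q))$, and equality holds because $\dim T(q)$ is maximal. So, for each $j$, the function $f(q)=p_j(q)^d$ and all its first derivatives take values in $T(q)$. Write $p_j^d=\sum_iq_i^{d-1}u_i$. Lemma~\ref{lem:diff} gives $u_i\in U_i(q)=\C q_i$, so by Step 2 each $p_j^d$ is a multiple of some $q_i^d$. The $q_i^d$ are linearly independent by Step 1. Hence \eqref{eq:two} forces each of the $m$ lines $\C q_i^d$ to contain a nonzero $p_j^d$. Each line then contains exactly one, which equals $q_i^d$. This contradicts the choice of $p$.
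\end{proof}

\section{Identifiability for powers of quadratics}\label{sec:ident}

\subsection{From strict growth to identifiability}

\begin{lemma}\label{lem:growth}
	If $\delta_{m+1}=\delta_m>1$, then $\delta_m=N$.
\end{lemma}
\begin{proof}
	Every nondegenerate quadratic form is equivalent to $g$. So a tuple of any length that consists of $g$ followed by general forms is regular. Take general $q_2,\dots,q_m,q_2',\dots,q_m'$ and put
	\[
		V_k=U_1(g,q_2',\dots,q_k',q_{k+1},\dots,q_m)\qquad(1\le k\le m).
	\]
	For $k\ge2$, both $V_{k-1}$ and $V_k$ have dimension $\delta_m$ and lie in $U_1(g,q_2',\dots,q_k',q_k,\dots,q_m)$, which has dimension $\delta_{m+1}=\delta_m$. Hence $V_1=V_2=\dots=V_m$. In other words, $U_1(g,q_2,\dots,q_m)$ is one and the same space $V$ for all general $q_2,\dots,q_m$. An orthogonal change of variables fixes $g$ and takes general tuples to general tuples, so it preserves $V$.

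	It remains to recall why an invariant space $V\supsetneq\C g$ equals $S_2$. Take $u\in V\setminus\C g$. After rotating a coordinate plane by $\pi/4$ if necessary, $u$ involves a monomial $x_ax_b$ with $a\ne b$. Taking the part of $u$ that is odd in both $x_a$ and $x_b$ gives $x_ax_b\in V$. Permutations and rotations by $\pi/4$ now give all the forms $x_ax_b$ and $x_a^2-x_b^2$ with $a\neq b$. Together with $g$, these span $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers} and of Theorem~\ref{thm:cubes}, case (1)]
	By Proposition~\ref{prop:criterion}, it suffices to show that $\delta_m=1$. Suppose that $\delta_m\ge2$ and put $M=m+N-2$. Then $\delta_M=N$ by \eqref{eq:monotone} and Lemma~\ref{lem:growth}, so $U_1(q)=S_2$ for all regular $q\in S_2^M$. Lemma~\ref{lem:diff} now says that if $f$ takes values in $T(q)$, then so does $\nabla_{1,h}f$. Starting from $f(q)=q_1^d$ and differentiating $d$ times, we find that $h_1\cdots h_d\in T(q)$ for all $h_1,\dots,h_d\in S_2$. Thus $T(q)=S_{2d}$, and
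	\[
		(m+N-2)\,N\ \ge\ \dim S_{2d}=\binom{n+2d-1}{2d},
	\]
	contrary to the hypothesis on $m$.
\end{proof}

\subsection{An explicit tuple for cubes of quadratics}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}, case (2)]
	Let $d=3$. By \eqref{eq:monotone} and Proposition~\ref{prop:criterion}, it suffices to show that $\delta_m=1$ for $m=\binom n2+1$. Let $q^\varepsilon$ be the $m$-tuple that consists of $g$ followed by the forms
	\[
		q_{ab}=x_ax_b+\varepsilon g\qquad(1\le a<b\le n).
	\]
	We first compute the limit of $T(q^\varepsilon)$ as $\varepsilon\to0$. Let $J=\sum_{a<b}x_a^2x_b^2S_2$. A monomial of $J$ lies in just one of these summands, except that $x_a^2x_b^2x_c^2$ lies in three. So $\dim J=\binom n2N-2\binom n3$. The following sextics depend polynomially on $\varepsilon$ and lie in $T(q^\varepsilon)$ for $\varepsilon\ne0$. Congruences are modulo $J$.
	\begin{enumerate}[(A)]
		\item For each monomial of $J$, choose one factorization $x_a^2x_b^2h$ and take $q_{ab}^2h$. At $\varepsilon=0$ these forms are a basis of $J$.
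		\item For $a<b<c$, take
		\[
			\frac{x_b^2q_{ac}^2-x_a^2q_{bc}^2}{2\varepsilon}\qquad\text{and}\qquad\frac{x_c^2q_{ab}^2-x_a^2q_{bc}^2}{2\varepsilon}.
		\]
		We have $x_a^2q_{bc}^2=x_a^2x_b^2x_c^2+2\varepsilon gx_a^2x_bx_c+\varepsilon^2g^2x_a^2$ and $gx_a^2x_bx_c\equiv x_a^4x_bx_c$. So the values at $\varepsilon=0$ are congruent to
		\[
			x_ax_b^4x_c-x_a^4x_bx_c\qquad\text{and}\qquad x_ax_bx_c^4-x_a^4x_bx_c .
		\]
		\item Take the $N$ forms
		\[
			g^2x_a^2\equiv x_a^6,\qquad g^2x_ax_b\equiv x_a^5x_b+x_ax_b^5+\sum_{c\ne a,b}x_ax_bx_c^4\quad(a<b).
		\]
	\end{enumerate}
	These are $\dim J+2\binom n3+N=mN$ forms, and they are linearly independent at $\varepsilon=0$. Indeed, modulo $J$ the forms (B) are independent, and each form (C) involves a monomial, $x_a^6$ or $x_a^5x_b$, that occurs in no other form on the list. Let $T_0$ be the span of all these forms at $\varepsilon=0$. For small $\varepsilon\neq0$ the space $T(q^\varepsilon)$ then has the largest possible dimension $mN$, and it tends to $T_0$ in the Grassmannian.

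	The list also shows that \emph{in every element of $T_0$, the monomials $x_a^5x_b$ and $x_ax_b^5$ have the same coefficient}, for all $a<b$. Suppose that $u=\sum_{a\le b}u_{ab}x_ax_b$ satisfies $guS_2\subseteq T_0$. In $gux_a^2$ these two coefficients are $u_{ab}$ and $0$. In $gux_ax_b$ they are $u_{aa}$ and $u_{bb}$. Hence $u\in\C g$.

	So the map $S_2\to\mathrm{Hom}(S_2,S_6/T)$, $u\mapsto(h\mapsto guh)$, has rank at least $N-1$ for $T=T_0$. By semicontinuity the same holds for $T=T(q^\varepsilon)$ with $\varepsilon\ne0$ small. Therefore $\dim U_1(q^\varepsilon)=1$, and $\delta_m=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adlandsvik}
B.~{\AA}dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. \textbf{392} (1988), 16--26.

\bibitem{BBC}
E.~Ballico, A.~Bernardi and L.~Chiantini, \emph{On the dimension of contact loci and the identifiability of tensors}, arXiv:1706.02746.

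\bibitem{BC}
A.~Taveira Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BCMO}
A.~Taveira Blomenhofer, A.~Casarotti, M.~Micha{\l}ek and A.~Oneto, \emph{Identifiability for mixtures of centered Gaussians and sums of powers of quadratics}, Bull. Lond. Math. Soc. (2023), doi:10.1112/blms.12871; arXiv:2204.09356.

\bibitem{CM}
A.~Casarotti and M.~Mella, \emph{From non-defectivity to identifiability}, arXiv:1911.00780.

\bibitem{CP}
A.~Casarotti and E.~Postinghel, \emph{Waring identifiability for powers of forms via degenerations}, arXiv:2301.05276.

\bibitem{CC}
L.~Chiantini and C.~Ciliberto, \emph{On the dimension of secant varieties}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem{CO}
L.~Chiantini and G.~Ottaviani, \emph{On generic identifiability of $3$-tensors of small rank}, SIAM J. Matrix Anal. Appl. \textbf{33} (2012).

\bibitem{COV}
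L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven, \emph{An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl. \textbf{35} (2014); arXiv:1403.4157.

\bibitem{DH}
T.~H.~Dinh and T.~H.~H\`a, \emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

\bibitem{MM}
A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem{Nenashev}
G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017).

\end{thebibliography}

\end{document}
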